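# Local positivity along subvarieties

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a lower bound for the local positivity of a nef and big line bundle along a subvariety passing through a very general point. The bound involves only the dimension of the ambient variety and the degree of the subvariety.

Let $X$ be a smooth complex projective variety of dimension $n$, and let $L$ be a nef and big line bundle on $X$. Write $\epsilon(L)$ for the Seshadri constant of $L$ at a very general point. Ein, Küchle and Lazarsfeld [EKL] proved that $\epsilon(L)\ge 1/n$. Refinements appear in [Na], [AI] and [Ba].

For a proper subvariety $Z\subset X$, let $\mathcal I_Z^{(j)}$ be the ideal of functions vanishing to order at least $j$ at a general point of $Z$. We put
$$\epsilon(L;Z)=\sup\Big\{\tfrac jk \ \Big|\ \mathcal O_X(kL)\otimes \mathcal I_Z^{(j)}\text{ is globally generated at a general point of } Z\Big\}.$$
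When $Z$ is a very general point, this is Demailly's Seshadri constant [De]. For larger $Z$ it is a generic version of the invariants of Paoletti [Pa] and of Cutkosky, Ein and Lazarsfeld [CEL].

If $L$ is very ample and $Z$ has degree $\delta$, then Mumford's cones [Mu] show that $\epsilon(L;Z)\ge 1/\delta$. An arbitrary ample bundle need not have any sections, and no multiple depending only on $n$ need be very ample. Nevertheless a bound of the same order holds.

**Theorem 1.** *There is a countable union $\mathcal B\subset X$ of proper subvarieties with the following property. If $Z\not\subset\mathcal B$ is a subvariety of dimension $r$, with $1\le r\le n-1$, and of degree $\delta=L^r\cdot Z$, then*
$$\epsilon(L;Z)\ \ge\ \frac{\epsilon(L)^{r+1}}{e\,(r+1)(n-r)\,\delta}\ \ge\ \frac1{\gamma\,\delta},\qquad\text{where }\ \gamma=e\,(r+1)(n-r)\,n^{r+1}.$$

Here $e=2.718\ldots$, and $Z$ may be arbitrarily singular. The order $1/\delta$ is optimal, some dependence on $n$ is unavoidable, and $\mathcal B$ cannot be omitted (Examples 1.3).

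In the next two statements $Z$ is as in Theorem 1. The first says that $Z$ is generically defined by adjoint equations whose degree is linear in $\delta$.

**Corollary 2.** *If $j\ge 1$ and $m>(n-r+j)\gamma\delta+rn$, then $\mathcal O_X(K_X+mL)\otimes\mathcal I_Z^{(j)}$ is globally generated at a general point of $Z$.*

Global generation of $K_X+mL$ itself is the subject of Fujita's freeness conjecture; see the recent papers [Han] and [OA]. We do not use their results.

**Corollary 3.** *Let $\nu:Z^\nu\to Z$ be the normalization, and let $\tau>(n-r)\gamma\delta$ be rational. Then there is an effective $\mathbf Q$-divisor $\Delta$ with*
$$K_{Z^\nu}+\Delta\sim_{\mathbf Q}\nu^*(K_X+\tau L).$$
*In particular, if $-K_X$ is nef, then a resolution $\widetilde Z$ of $Z$ satisfies $\operatorname{vol}(K_{\widetilde Z})\le (n-r)^r\gamma^r\delta^{r+1}$.*

The last application does not involve $K_X$ or $L^n$.

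**Corollary 4.** *Let $T$ be a subvariety of the Hilbert scheme of $X$. Suppose that its general members are varieties of dimension $r$, with $1\le r\le n-1$, and of $L$-degree $\delta$, and that they sweep out a dense subset of $X$. Then*
$$\dim T\le \frac{n-r}{r!}\,\delta\,(\gamma\delta+rn)^r .$$

Hypersurfaces in $\mathbf P^{r+1}$ show that the order $\delta^{r+1}$ is correct. For degrees measured by a very ample bundle, see Eisenbud–Harris [EH] and Lehmann [Le].

These results fall short of the main question raised in [EKL], which concerns the best lower bound for $\epsilon(L)$ itself. We use the bound $1/n$ and do not improve it.

The proof of Theorem 1 starts from the device of [EKL]: one differentiates a family of sections with respect to the parameters. We move $Z$ in a covering family and find that the leading forms of sections along $Z$ are stable under differentiation in the normal directions. When $Z$ is a point, this is the classical property of fundamental forms [GH]; compare also [Na] and [FL]. It follows that one common zero in a given order makes the leading forms scarce in all higher orders. We then count sections on infinitesimal neighborhoods of $Z$, in the manner of Hartshorne [Ha] and Bost [Bo], and find too few to generate the jets at a point of $Z$. The derivatives also identify the coefficients of leading forms with sections of $kL|_Z$. This keeps the normal bundle of $Z$ out of the count.

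Basic properties of $\epsilon(L;Z)$ are collected in §1, and the differentiation lemmas in §2. Theorem 1 is proved in §3, and the corollaries in §4.

## §0. Notation and Conventions

(0.1). The ground field is $\mathbf C$, and varieties are reduced and irreducible. Throughout, $X$ and $L$ are as in the Introduction, $Z\subset X$ has dimension $r$, and $c=n-r$.

(0.2). Fix a countable algebraically closed field $k_0\subset\mathbf C$ over which $X$ and $L$ are defined. A complex point of a $k_0$-variety is *$k_0$-generic* if it lies in no proper closed subset defined over $k_0$. Let $\mathcal B$ be the union of all proper subvarieties of $X$ defined over $k_0$.

The points outside $\mathcal B$ are conjugate under $\operatorname{Aut}(\mathbf C/k_0)$, so $L$ has Seshadri constant $\epsilon(L)$ at each of them. If $Z\not\subset\mathcal B$, then a very general point of $Z$ lies outside $\mathcal B$.

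(0.3). As $L$ is big, some multiple of $L$ is linearly equivalent to $H+E$, where $H$ is ample and $E$ is effective and defined over $k_0$. A subvariety $Z\not\subset\mathcal B$ is not contained in $E$. Hence $L|_Z$ is big, and $\delta\ge1$.

## §1. Seshadri Constants Along Subvarieties

Put
$$V_{k,j}=H^0\big(X,\mathcal O_X(kL)\otimes\mathcal I_Z^{(j)}\big).$$
Let $K=\mathbf C(Z)$, and let $N$ be the normal space at the generic point of $Z$. It is a $K$-vector space of dimension $c$. Trivialize $L$ at that point. Each $\sigma\in V_{k,j}$ then has a *leading form* $\operatorname{in}_j(\sigma)\in \operatorname{Sym}^jN^*$, which is zero exactly when $\sigma\in V_{k,j+1}$. Let
$$A_{k,j}\subset\operatorname{Sym}^jN^*$$
be the $K$-linear span of these forms.

Clearly $A_{k,j}\cdot A_{k',j'}\subset A_{k+k',j+j'}$. By Nakayama's lemma, $\mathcal O_X(kL)\otimes\mathcal I_Z^{(j)}$ is globally generated at a general point of $Z$ if and only if $A_{k,j}=\operatorname{Sym}^jN^*$.

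**Lemma 1.1.** *Suppose that $Z\not\subset\mathcal B$, that $i\ge1$, and that the forms in $A_{k,i}$ have no common non-trivial zero over $\overline K$. Then $\epsilon(L;Z)\ge i/k$.*

*Proof.* By the Nullstellensatz there is a $j$ such that $A_{k,i}\cdot\operatorname{Sym}^{j'}N^*=\operatorname{Sym}^{j'+i}N^*$ for all $j'\ge j$. By (0.3) and Serre's theorem, there is a $k'$ with $A_{k',j}=\operatorname{Sym}^jN^*$. Therefore
$$A_{k'+ak,\;j+ai}=\operatorname{Sym}^{j+ai}N^*\quad\text{for all }a\ge 0.$$
Let $a\to\infty$. ∎

The bound at points enters in the following form.

**Lemma 1.2.** *There is an integer $b$ such that, for $x\notin\mathcal B$ and $k\gg0$, the series $|kL|$ generates $(\lfloor\epsilon(L)k\rfloor-b)$-jets at $x$.*

*Proof.* By [EKL, Proposition 1.3], $|K_X+pL|$ generates $\ell$-jets at $x$ whenever $p>(\ell+n)/\epsilon(L)$. For some $p_0$, the bundle $p_0L-K_X$ has a non-zero section defined over $k_0$. This section does not vanish at $x$, so $|(p+p_0)L|$ also generates $\ell$-jets there. ∎

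**Examples 1.3.**

(i) Let $Z$ be a hypersurface of degree $\delta$ in a linear subspace $\mathbf P^{r+1}\subset\mathbf P^n$, and let $L=\mathcal O(1)$. If $\mathcal I_Z^{(j)}(k)$ is generated at a general point of $Z$, then one of its sections is non-zero on $\mathbf P^{r+1}$, and so $k\ge j\delta$. Thus $\epsilon(L;Z)=1/\delta$.

(ii) Let $X=\mathbf P(\mathcal E)$, where $\mathcal E$ is a stable bundle of rank $n$ and degree one on an elliptic curve. Let $L=\mathcal O(1)$, and let $Z$ be any fibre, so that $\delta=1$. The class $L-\frac1nZ$ is nef, and
$$(L-\tfrac1nZ)^{n-1}\cdot(kL-jZ)=\tfrac kn-j.$$
Hence $\epsilon(L;Z)\le 1/n$.

(iii) Miranda's examples [EKL, Proposition 1.5] give polarized surfaces $(S,M)$ with arbitrarily small Seshadri constant $\epsilon(M;y)$ at some point $y$. Take $X=S\times\mathbf P^{r}$, $L=M\boxtimes\mathcal O(1)$ and $Z=\{y\}\times\mathbf P^r$. Then $\delta=1$, and restriction to a general slice $S\times\{z\}$ shows that $\epsilon(L;Z)\le\epsilon(M;y)$. So no bound in terms of $n$ and $\delta$ holds for all $Z$.

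## §2. Differentiation Lemmas

(2.1). Let $Z\not\subset\mathcal B$. We first place $Z$ in a covering family.

Let $T$ be the smallest closed subset of the Hilbert scheme that is defined over $k_0$ and contains the point $t_0=[Z]$. Then $T$ is a variety, and $t_0$ is a $k_0$-generic point of it. In particular $t_0$ lies in every non-empty open subset defined over $k_0$. Replacing $T$ by such a subset, we assume that $T$ is smooth and that the universal family $\mathcal Z\subset X\times T$ has integral fibres $Z_t$.

The closure of the image of $\mathcal Z$ in $X$ is defined over $k_0$ and contains $Z$. It must therefore be $X$.

For fixed $k$ and $j$, consider the set of pairs $(\sigma,t)\in H^0(X,kL)\times T$ such that $\sigma$ vanishes to order at least $j$ along $Z_t$. This set is constructible and defined over $k_0$, and its fibres over $T$ are linear spaces. So it is a vector bundle over a non-empty open subset defined over $k_0$, and hence near $t_0$. Consequently every $\sigma\in V_{k,j}$ extends to a holomorphic family
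$$\sigma_t\in H^0\big(X,\mathcal O_X(kL)\otimes\mathcal I_{Z_t}^{(j)}\big),\qquad \sigma_{t_0}=\sigma .$$
All derivatives of $\sigma_t$ with respect to $t$ are again global sections of $kL$.

(2.2). Since the characteristic is zero, both projections $\mathcal Z\to X$ and $\mathcal Z\to T$ are smooth on a dense open subset defined over $k_0$. This subset meets the fibre over $t_0$. Let $(x,t_0)$ be one of its points.

Choose analytic coordinates $z=(z_1,\dots,z_r)$ and $y=(y_1,\dots,y_c)$ at $x$ with $Z=\{y=0\}$. Locally we have
$$Z_t=\{y=\varphi(z,t)\},\qquad \varphi(z,t_0)=0.$$
A tangent vector $v$ to $T$ at $t_0$ defines a homomorphism $\mathcal I_Z\to\mathcal O_Z$, and hence an element $\kappa(v)\in N$. We normalize the sign so that $\kappa(v)=\partial_v\varphi(z,t_0)$. Smoothness of $\mathcal Z\to X$ at $(x,t_0)$ implies that the vectors $\kappa(v)$ span $N$ over $K$.

For $w\in N$, let $D_w$ be the $K$-linear derivation of $\operatorname{Sym}N^*$ in the direction $w$.

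**Lemma 2.3.** *Let $\sigma\in V_{k,j}$, and extend it as in (2.1). Let $v_1,\dots,v_p$, with $p\le j$, be tangent vectors at $t_0$, regarded as constant vector fields in local coordinates on $T$. Then the section*
$$\sigma'=\partial_{v_1}\cdots\partial_{v_p}\sigma_t\big|_{t=t_0}$$
*lies in $V_{k,j-p}$, and*
$$\operatorname{in}_{j-p}(\sigma')=(-1)^pD_{\kappa(v_1)}\cdots D_{\kappa(v_p)}\operatorname{in}_j(\sigma).$$

*Proof.* Taylor expansion in $y-\varphi$ gives
$$\sigma_t=\sum_{|a|\ge j}g_a(z,t)\,\big(y-\varphi(z,t)\big)^a,$$
and $\operatorname{in}_j(\sigma)=\sum_{|a|=j}g_a(z,t_0)y^a$. Differentiate $p$ times and set $t=t_0$. Every resulting term has degree at least $j-p$ in $y$.

A term of degree exactly $j-p$ arises only when $|a|=j$ and each of the $p$ derivatives removes one factor of $(y-\varphi)^a$. The sum of these terms is the stated expression. ∎

We draw two conclusions. The first bounds the number of sections in terms of the rank of their leading forms.

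**Proposition 2.4.** *For all $k$ and $j$,*
$$\dim_{\mathbf C}V_{k,j}/V_{k,j+1}\ \le\ \dim_KA_{k,j}\cdot h^0(Z,kL|_Z).$$

*Proof.* Choose $v_1,\dots,v_c$ such that the vectors $\kappa(v_i)$ form a basis of $N$. The maps
$$D^a=D_{\kappa(v_1)}^{a_1}\cdots D_{\kappa(v_c)}^{a_c}:\operatorname{Sym}^jN^*\to K,\qquad |a|=j,$$
form a basis of the dual of $\operatorname{Sym}^jN^*$. Put $\rho=\dim_KA_{k,j}$. Some $\rho$ of these maps define an injection $A_{k,j}\to K^\rho$.

Let $\sigma\in V_{k,j}$. By Lemma 2.3 with $p=j$, the element $D^a\operatorname{in}_j(\sigma)\in K$ is the restriction to $Z$ of a global section of $kL$. So the chosen maps embed $V_{k,j}/V_{k,j+1}$ in $H^0(Z,kL|_Z)^{\oplus\rho}$. ∎

The second shows that a common zero in one order limits the ranks in all orders.

**Proposition 2.5.** *Suppose that $i\ge1$ and that the forms in $A_{k,i}$ have a common non-trivial zero over $\overline K$. Then for every $J\ge0$,*
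$$\sum_{j=0}^J\dim_KA_{k,j}\ \le\ i\binom{J+c-1}{c-1}.$$

*Proof.* The vectors $\kappa(v)$ span $N$, and $D_w$ depends $K$-linearly on $w$. So Lemma 2.3 gives $D_wA_{k,j}\subset A_{k,j-1}$ for every $w\in N$. This remains true after extending scalars to $\overline K$.

Choose linear coordinates $u_1,\dots,u_c$ over $\overline K$ in which the common zero is $(1,0,\dots,0)$. Then $u_1^i$ occurs in no element of $A_{k,i}\otimes\overline K$.

Suppose that a monomial $u_1^i\,u^a$ occurs in some $F\in A_{k,j}\otimes\overline K$, where $|a|=j-i$. Then $u_1^i$ occurs in $\partial^aF/\partial u^a$, which belongs to $A_{k,i}\otimes\overline K$. This is impossible.

Thus for every $j$, the elements of $A_{k,j}\otimes\overline K$ involve only monomials of degree less than $i$ in $u_1$. There are at most $i\binom{J+c-1}{c-1}$ such monomials of total degree at most $J$. ∎

## §3. The Main Theorem

**Theorem 3.1.** *Let $Z\not\subset\mathcal B$ have dimension $r\ge1$, codimension $c\ge1$ and degree $\delta$. Then*
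$$\epsilon(L;Z)\ \ge\ \theta_0:=\frac{r^r}{(r+1)^{r+1}}\cdot\frac{\epsilon(L)^{r+1}}{c\,\delta}.$$

Theorem 1 follows, because $(1+1/r)^r\le e$, and $\epsilon(L)\ge1/n$ by [EKL, Theorem 1]. The rest of this section proves Theorem 3.1. We write $\epsilon=\epsilon(L)$.

(3.2). Choose a smooth point $x$ of $Z$ outside $\mathcal B$, with coordinates $(z,y)$ such that $Z=\{y=0\}$. For $k\gg0$ put
$$\ell=\lfloor\epsilon k\rfloor-b,\qquad J=\Big\lfloor\frac{\epsilon k}{r+1}\Big\rfloor,$$
where $b$ is as in Lemma 1.2. That lemma gives a surjection
$$H^0(X,kL)/V_{k,J+1}\longrightarrow\mathcal O_{X,x}/(\mathfrak m_x^{\ell+1}+\mathcal I_Z^{J+1}).$$
The monomials $y^az^{a'}$ with $|a|\le J$ and $|a'|\le \ell-J$ are linearly independent in the target. Hence
$$\dim H^0(X,kL)/V_{k,J+1}\ \ge\ \binom{J+c}{c}\binom{\ell-J+r}{r}.\tag{3.2.1}$$

(3.3). Suppose that $i\ge1$ and that $A_{k,i}$ has a common non-trivial zero. Propositions 2.4 and 2.5 give
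$$\dim H^0(X,kL)/V_{k,J+1}\ \le\ i\binom{J+c-1}{c-1}\,h^0(Z,kL|_Z).$$
Comparing this with (3.2.1), we obtain
$$i\ \ge\ \frac{J+c}{c}\cdot\frac{\binom{\ell-J+r}{r}}{h^0(Z,kL|_Z)}.\tag{3.3.1}$$

(3.4). As $L$ is nef, asymptotic Riemann–Roch gives $h^0(Z,kL|_Z)=\delta k^r/r!+O(k^{r-1})$. Moreover $\ell-J=\frac{r}{r+1}\epsilon k+O(1)$. So the right side of (3.3.1) is $\theta_0k+O(1)$.

Fix $0<\theta<\theta_0$, and put $i=\lfloor\theta k\rfloor$. For $k\gg0$ the inequality (3.3.1) fails, so $A_{k,i}$ has no common non-trivial zero. By Lemma 1.1, $\epsilon(L;Z)\ge\lfloor\theta k\rfloor/k$. Letting $k\to\infty$, and then $\theta\to\theta_0$, proves the theorem. ∎

## §4. Applications

Throughout this section $Z\not\subset\mathcal B$. We state the results in terms of $\epsilon(L;Z)$ and $\epsilon(L)$. Corollaries 2, 3 and 4 follow from them by inserting $1/\epsilon(L;Z)\le\gamma\delta$ and $1/\epsilon(L)\le n$.

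**Proposition 4.1.** *If $j\ge1$ and*
$$m>\frac{c+j}{\epsilon(L;Z)}+\frac r{\epsilon(L)},$$
*then $\mathcal O_X(K_X+mL)\otimes\mathcal I_Z^{(j)}$ is globally generated at a general point of $Z$.*

*Proof.* Let $x$ be a very general point of $Z$. Choose $(k,i)$, with $i/k$ close to $\epsilon(L;Z)$, such that the base ideal $\mathfrak a$ of $V_{k,i}$ equals $\mathcal I_Z^i$ near $x$. By Lemma 1.2 we can also choose $(k',i')$, with $i'/k'$ close to $\epsilon(L)$, such that the base ideal $\mathfrak b$ of $H^0(X,\mathcal O_X(k'L)\otimes\mathfrak m_x^{i'})$ equals $\mathfrak m_x^{i'}$ near $x$.

For a small rational $\eta>0$, set $\alpha=c+j-\eta$ and $\beta=r+\eta$. We can make these choices so that $m>\alpha k/i+\beta k'/i'$. Consider the multiplier ideal
$$\mathcal J=\mathcal J(\mathfrak a^{\alpha/i}\cdot\mathfrak b^{\beta/i'}).$$
Nadel vanishing [La, §9.4] gives $H^1(X,\mathcal O_X(K_X+mL)\otimes\mathcal J)=0$.

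Near $x$ we have $\mathcal J=\mathcal J(\mathcal I_Z^\alpha\cdot\mathfrak m_x^\beta)$. This is computed by blowing up $x$ and then the proper transform of $Z$. A function belongs to it exactly when its order along $Z$ is at least $\lfloor\alpha\rfloor-c+1=j$ and its order at $x$ is at least $\alpha+\beta-n+1=j+1$. Thus near $x$,
$$\mathcal J=\mathcal I_Z^j\cap\mathfrak m_x^{j+1}=\mathfrak m_x\mathcal I_Z^j .$$

Let $\mathcal J'\subset\mathcal I_Z^{(j)}$ be the ideal that equals $\mathcal J$ away from $x$ and equals $\mathcal I_Z^j$ near $x$. By the vanishing above, the sections of $\mathcal O_X(K_X+mL)\otimes\mathcal J'$ surject onto the twist of $\mathcal J'/\mathcal J=\mathcal I_Z^j/\mathfrak m_x\mathcal I_Z^j$. So they generate at $x$, and hence on a Zariski neighborhood of $x$. ∎

Next we use Kawamata's subadjunction [Ka], in the following form [FH, Theorem 1.2]. Let $D$ be an effective $\mathbf Q$-divisor such that $(X,D)$ is log canonical at the generic point of $Z$ and $Z$ is a log canonical centre. Then
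$$\nu^*(K_X+D)\sim_{\mathbf Q}K_{Z^\nu}+B+M,$$
where $B$ is effective and $M$ is the push-forward of a nef $\mathbf Q$-divisor on a projective birational model of $Z^\nu$.

**Proposition 4.2.** *For every rational $\tau>c/\epsilon(L;Z)$, there is an effective $\mathbf Q$-divisor $\Delta$ with $K_{Z^\nu}+\Delta\sim_{\mathbf Q}\nu^*(K_X+\tau L)$. If $-K_X$ is nef, then*
$$\operatorname{vol}(K_{\widetilde Z})\le\Big(\frac{c}{\epsilon(L;Z)}\Big)^r\delta .$$

*Proof.* Choose $(k,i)$ such that $\tau_0=ck/i<\tau$ and $V_{k,i}$ generates $\mathcal I_Z^i$ at a general point of $Z$. Let $D$ be $c/i$ times the average of a large number of general divisors from $V_{k,i}$. Then $D\sim_{\mathbf Q}\tau_0L$.

Near a general point of $Z$, the blow-up of $Z$ is a log resolution of $(X,D)$, by Bertini's theorem. The exceptional divisor has log discrepancy $0$, and the other components have coefficients less than one. So subadjunction applies.

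Since $L|_Z$ is big, $M+(\tau-\tau_0)\nu^*L$ is the push-forward of a big divisor. It is therefore $\mathbf Q$-linearly equivalent to an effective one, which proves the first assertion.

Pluricanonical forms on $\widetilde Z$ push forward to $Z^\nu$. Hence
$$\operatorname{vol}(K_{\widetilde Z})\le\operatorname{vol}\big(\nu^*(K_X+\tau L)\big).$$
When $-K_X$ is nef, the right side is at most $\tau^r\delta$. Now let $\tau$ decrease to $c/\epsilon(L;Z)$. ∎

Finally, let $T$ be as in Corollary 4. Enlarge $k_0$ so that $T$ is defined over it, and let $Z$ correspond to a $k_0$-generic point $t_0\in T$. Because the family sweeps out a dense subset of $X$, we have $Z\not\subset\mathcal B$. The family constructed in (2.1) is then an open part of the given one.

**Proposition 4.3.** *In this situation,*
$$\dim T\ \le\ \frac{c\,\delta}{r!}\Big(\frac1{\epsilon(L;Z)}+\frac r{\epsilon(L)}\Big)^r .$$

*Proof.* The tangent space $\Theta$ of $T$ at $t_0$ is a subspace of $\operatorname{Hom}(\mathcal I_Z,\mathcal O_Z)$. Since $Z$ is integral, $\kappa:\Theta\to N$ is injective.

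Let $x$ be a very general point of $Z$, with coordinates as in (2.2). Order the monomials $z^a$ first by degree and then lexicographically. For a non-zero power series $w=\sum w_az^a$, with scalar or vector coefficients, let $\operatorname{val}(w)\in\mathbf N^r$ be the least $a$ with $w_a\neq0$. Put
$$S=\{\operatorname{val}\kappa(v)\mid v\in\Theta,\ v\ne0\}.$$
The coefficients of $\kappa(v)$ lie in $\mathbf C^c$, so
$$\dim T=\dim\Theta\le c\cdot\#S .$$

Let $\Omega\subset\mathbf R^r$ be the closure of the set of points $\operatorname{val}(s)/k$, for $k\ge1$ and non-zero $s\in H^0(Z,kL|_Z)$. Up to a unimodular change of coordinates, this is an infinitesimal Okounkov body of $L|_Z$. It is convex, of volume $\delta/r!$ [LM, Theorem A and §5.2]. By Lemma 1.2 it contains the simplex $\{a\ge0,\ |a|\le\epsilon(L)\}$. Therefore
$$[0,1]^r\subset \frac r{\epsilon(L)}\,\Omega.$$

Take $(k,i)$ with $i\ge1$ such that $V_{k,i}$ generates $\mathcal I_Z^i$ at a general point of $Z$, and hence at $x$. We claim that $S\subset\frac ki\Omega$.

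Let $a=\operatorname{val}\kappa(v)$, and let $w_a\in\mathbf C^c$ be the corresponding coefficient. Choose $\sigma\in V_{k,i}$ whose leading form at $x$ does not vanish on $w_a$. The function $\operatorname{in}_i(\sigma)\big(\kappa(v)\big)$ then has valuation $ia$. This function equals $\frac1{i!}D_{\kappa(v)}^i\operatorname{in}_i(\sigma)$, so by Lemma 2.3 it is a section of $kL|_Z$. Thus $ia/k\in\Omega$, as claimed.

The cubes $a+[0,1)^r$, for $a\in S$, are disjoint. By convexity they all lie in $\big(\frac ki+\frac r{\epsilon(L)}\big)\Omega$. Comparing volumes gives
$$\#S\le\frac{\delta}{r!}\Big(\frac ki+\frac r{\epsilon(L)}\Big)^r.$$
It remains to let $i/k$ tend to $\epsilon(L;Z)$. ∎
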